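# A short proof that badly approximable points on manifolds have full dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beresnevich proved that intersections of sets of weighted badly approximable points on an analytic nondegenerate manifold have full Hausdorff dimension. We give a short, self-contained proof using only calculus and linear algebra. It needs neither analyticity nor any condition on the weights. As a by-product, we obtain the hyperplane absolute winning property on finitely differentiable nondegenerate manifolds.

## 1. Introduction

A *weight* is a vector $r=(r_1,\dots,r_n)$ with $r_i\ge0$ and $\sum r_i=1$. A point $y\in\mathbb R^n$ lies in $\mathbf{Bad}(r)$ if
$$\inf_{q\in\mathbb N,\ p\in\mathbb Z^n}\ \max_{i:\,r_i>0}\ q^{r_i}|qy_i-p_i|>0 .$$
The following theorem addresses problems of Davenport and Schmidt in all dimensions.

**Theorem** (Beresnevich [B, Theorem 1]). *Let $1\le m\le n$, and let $\mathcal F$ be a finite family of analytic maps $f$ from an open ball in $\mathbb R^m$ to $\mathbb R^n$, each with $1,f_1,\dots,f_n$ linearly independent over $\mathbb R$. Let $\mathcal W$ be a finite or countable set of weights whose nonzero entries are bounded away from $0$. Then*
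$$\dim\bigcap_{f\in\mathcal F}\bigcap_{r\in\mathcal W}f^{-1}(\mathbf{Bad}(r))=m .$$

### Previous work

The planar case is treated in [BPV, BV14, ABV]. Beresnevich's proof reduces to curves by a fibering lemma and Marstrand's slicing theorem. It then combines transference, lattice point counting, the Bernik–Kleinbock–Margulis theorem [BKM] and the generalised Cantor sets of [BV11].

Yang [Y] removed the condition on the weights and weakened analyticity to $C^n$ smoothness. Zhao [Z] extended the fibering step under finite smoothness assumptions.

Beresnevich, Nesharim and Yang proved that $\mathbf{Bad}(r)$ is absolute winning on analytic nondegenerate curves [BNY22] and hyperplane absolute winning in $\mathbb R^n$ [BNY21]. Their method uses a second diagonal flow, non-divergence for fractal measures and a Cantor-type construction. It was extended to analytic nondegenerate manifolds by Datta and Shao [DS], and to matrices by Wu [W].

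For general $n$, all these proofs rest on the quantitative non-divergence theory of Kleinbock and Margulis [KM].

### What is new

Let $B_0\subset\mathbb R^m$ be a closed cube. Call a map $f$ with values in $\mathbb R^n$ *$d$-nondegenerate on $B_0$* if it is $C^d$ near $B_0$ and, at every point of $B_0$, its partial derivatives of orders $1,\dots,d$ span $\mathbb R^n$.

**Theorem 1.** *For $j=1,2,\dots$ let $f^{(j)}$ be a map to $\mathbb R^{n_j}$ that is $d_j$-nondegenerate on $B_0$, and let $r^{(j)}\in\mathbb R^{n_j}$ be any weight. Then*
$$S=\{x\in B_0:\ f^{(j)}(x)\in\mathbf{Bad}(r^{(j)})\text{ for all }j\}$$
*has Hausdorff dimension $m$.*

This contains Beresnevich's theorem. Let $f\in\mathcal F$. If all derivatives of $f$ of positive order at some point were orthogonal to a vector $a\ne0$, then $a\cdot f$ would be constant, which is excluded. So they span $\mathbb R^n$ at every point. Spanning is an open condition, so by compactness $f$ is $d$-nondegenerate, for some $d$, on any closed cube in the ball. Now enumerate the pairs $(f,r)$, with repetition if necessary. Theorem 1 also contains the result for $C^n$ curves in [B, Theorem 2].

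The main contribution is the proof, given in full in §§2–5. It uses no quantitative non-divergence, lattice point counting, reduction to curves, transference theorem, or theorem about games or Cantor sets.

The idea is as follows. To each cube $B$ and each time $t$ we attach one Euclidean norm on $\mathbb R^{n+1}$. In each dimension $1,\dots,n$ we take the rational subspace of least covolume and choose one vector $w$ in it. We delete the part of $B$ where $w_0+w_1f_1+\dots+w_nf_n$ is unusually small. The deleted sets are small, and a minimal counterexample argument shows that the surviving points are badly approximable.

The same argument gives the following result, which is proved in §6 and is not needed for Theorem 1.

**Theorem 2.** *If $f$ is $d$-nondegenerate on $B_0$ and $C^{d+1}$ near $B_0$, then $f^{-1}(\mathbf{Bad}(r))\cup(\mathbb R^m\setminus B_0)$ is hyperplane absolute winning for every weight $r$.*

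For analytic curves and manifolds this is due to [BNY22, DS]. Without analyticity it appears to be new.

**Sources of ideas.** The lattice viewpoint is Dani's [D], and derivatives are built into the lattice in [BKM]. Controlling sublattices of all ranks goes back to Schmidt [S]. Using inequality (4) with a convex sequence of thresholds is familiar from [G, EMM]. Imposing conditions at future times is close in spirit to [BNY22]. Lemma 1 is a variant of the "good function" estimates of [KM], and Lemma 2 is the standard potential argument, compare [BV11, FSU].

**Conventions.** After an affine change of variable, $B_0=[0,1]^m$. Cubes are closed and axis-parallel. A cube $B$ has centre $x_B$ and side $\rho_B>0$, and the letters $B,B'$ denote cubes inside $B_0$. Distances in $\mathbb R^m$ are taken in the sup norm, and $|v|$ is the Euclidean norm of $v\in\mathbb R^{n+1}$.

Discarding the coordinates of weight zero preserves nondegeneracy and does not change $f^{-1}(\mathbf{Bad}(r))$. So we assume that all weights have positive entries. In §§2–4 we fix one pair $(f,r)$ and put
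$$N=n+1,\qquad \tau=\min_i r_i>0 .$$
Constants in $\ll$, $\asymp$ and $O(\cdot)$ depend only on $f,d,r$, unless stated otherwise.

## 2. Two covering lemmas

For $v=(v_0,\dots,v_n)\in\mathbb R^N$ put $f_v=v_0+v_1f_1+\dots+v_nf_n$, and define
$$J_v(x,\rho)^2=\sum_{|\nu|\le d}\big(\rho^{|\nu|}\partial^\nu f_v(x)\big)^2,\qquad \|v\|_B=J_v(x_B,\rho_B).$$
The norm $\|v\|_B$ measures the size of $f_v$ on $B$.

Nondegeneracy and compactness give $J_v(x,1)\asymp|v|$ on $B_0$. Hence $\rho^d|v|\ll J_v(x,\rho)\ll|v|$ for $\rho\le1$. For $x,y\in B$, Taylor's formula gives
$$J_v(y,\rho_B)\ll J_v(x,\rho_B)+\rho_B^d|v|\ll J_v(x,\rho_B).$$
Therefore
$$J_v(x,\rho_B)\asymp\|v\|_B\quad(x\in B),\qquad \rho_B^d|v|\ll\|v\|_B\ll|v|. \tag{1}$$
Comparing at a point of $B'$, we obtain
$$(\rho_{B'}/\rho_B)^d\,\|v\|_B\ll\|v\|_{B'}\ll\|v\|_B\qquad(B'\subset B). \tag{2}$$

Fix $\sigma$ with $m-\frac14\le\sigma<m$. For $A\subset\mathbb R^m$, let $\mu(A)$ be the infimum of $\sum\rho_U^\sigma$ over countable covers of $A$ by cubes $U$. The function $\mu$ is countably subadditive and vanishes on sets of Hausdorff dimension less than $\sigma$. Put
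$$E(v,B,\varepsilon)=\{x\in B:\ |f_v(x)|\le\varepsilon\|v\|_B\},\qquad \alpha=4^{-d}.$$

**Lemma 1.** *For all sufficiently small $\varepsilon>0$, uniformly in $B$ and $v\neq0$,*
$$\mu(E(v,B,\varepsilon))\ll\varepsilon^\alpha\rho_B^\sigma .$$

*Proof.* Rescale by setting $g(y)=f_v(x_B+\rho_By)/\|v\|_B$ on $Q=[-\frac12,\frac12]^m$. By (1), $\max_{|\nu|\le d}|\partial^\nu g(y)|\asymp1$ at every $y\in Q$. Also by (1), the derivatives of $g$ of order $d$ have a modulus of continuity independent of $v$ and $B$.

Put $\varepsilon_j=\varepsilon^{4^{-j}}$ and suppose $|g(y)|\le\varepsilon$. Let $j$ be least such that some derivative of order $j$ exceeds $\varepsilon_j$ in absolute value at $y$. As $\varepsilon$ is small, $j$ exists and $1\le j\le d$. Write the derivative of order $j$ with largest absolute value at $y$ as $\partial_iG$, where $G=\partial^\nu g$ and $|\nu|=j-1$. With $a=\varepsilon_j$ and a constant $c_0>0$, we have
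$$|G(y)|\le a^4,\qquad |\partial_iG|\ge a/2\ \text{ at all points of $Q$ within $c_0a$ of $y$}. \tag{3}$$
For $j<d$, the second assertion holds because $\partial_iG$ has bounded gradient. For $j=d$, all lower derivatives are small at $y$, so $|\partial_iG(y)|\gg1$, and we use the modulus of continuity.

There are $O(1)$ pairs $(\nu,i)$. Fix one, let $Z$ be the set of $y\in Q$ satisfying (3), and let $Z'$ be its open $a^4$-neighbourhood in $Q$. On $Z'$ we have $|G|\ll a^4$. By (3) and the mean value theorem, a segment of length $c_0a/2$ parallel to the $i$-th axis meets $Z'$ in a set of diameter $O(a^3)$. Fubini's theorem gives $\operatorname{vol}Z'\ll a^2$.

A maximal $a^4$-separated subset of $Z$ therefore has $O(a^{2-4m})$ points. The cubes of side $2a^4$ centred at these points cover $Z$, so
$$\mu(Z)\ll a^{2-4(m-\sigma)}\le a\le\varepsilon^\alpha .$$
Scaling back proves the lemma. ∎

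**Lemma 2.** *There are an integer $R\ge2$ and a number $\delta>0$, depending only on $m$ and $\sigma$, with the following property. Suppose each cube $B$ is assigned a set $A_B$ with $\mu(A_B)<\delta\rho_B^\sigma$. Then there are cubes $B_0\supset B_1\supset\cdots$, with $B_s$ of side $R^{-s}$, whose common point lies in no $A_{B_s}$.*

*Proof.* Choose $R$ with $(2/R)^m\le\frac12R^{-\sigma}$, and put $\delta=\frac12R^{-\sigma}$. Fix a cover of each $A_B$ with $\sum\rho_U^\sigma<\delta\rho_B^\sigma$. Given $B_0,\dots,B_s$, let $\mathcal U_s$ consist of the members of the covers of $A_{B_0},\dots,A_{B_s}$ that meet $B_s$. We maintain the inequality
$$\sum_{U\in\mathcal U_s}\rho_U^\sigma<R^{-(s+1)\sigma},$$
which holds for $s=0$.

Divide $B_s$ into $R^m$ equal cubes. Each $U\in\mathcal U_s$ has side less than $R^{-s-1}$, so it meets at most $2^m$ of them. By averaging, we can choose one of them, $B_{s+1}$, so that the members of $\mathcal U_s$ meeting it contribute less than $\frac12R^{-(s+2)\sigma}$. The cover of $A_{B_{s+1}}$ also contributes less than $\frac12R^{-(s+2)\sigma}$, so the inequality persists.

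A covering cube containing the common point would lie in $\mathcal U_s$ for all large $s$. This is impossible because its side is positive. ∎

## 3. Covolumes

For an integer $t\ge0$, define a seminorm and a Euclidean norm on $\mathbb R^N$ by
$$|v|_t^2=\sum_{i=1}^n4^{-r_it}v_i^2,\qquad |v|_{t,B}^2=|v|_t^2+4^t\|v\|_B^2 .$$
For a rational subspace $V\subset\mathbb R^N$, let $h_V(t)$ and $H_V(t,B)$ be the covolumes of $V\cap\mathbb Z^N$ for $|\cdot|_t$ and $|\cdot|_{t,B}$ respectively. Here the covolume is the square root of the Gram determinant of a $\mathbb Z$-basis, and is $1$ for $V=0$. Put
$$\Delta(t,B)=H_{\mathbb R^N}(t,B).$$

We use two facts of linear algebra, for fixed $t$ and $B$. The first is
$$H_{V\cap W}\,H_{V+W}\le H_V\,H_W. \tag{4}$$
To see this, project orthogonally along $V\cap W$. This divides the covolumes of the lattices in $V$, $W$ and $V+W$ by $H_{V\cap W}$. The direct sum of the first two projected lattices has finite index in the third, and its covolume is at most the product of their covolumes.

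The second fact is that, for $1\le\dim V\le n$,
$$\frac{h_V}{H_V}\ \le\ \min_{0\ne v\in V}\frac{|v|_t}{|v|_{t,B}}\ \le\ \Big(\frac{h_V}{H_V}\Big)^{1/n}. \tag{5}$$
Indeed, diagonalise the two quadratic forms simultaneously on $V$. The ratios $|v|_t/|v|_{t,B}$ along the axes lie in $[0,1]$, their product is $h_V/H_V$, and the least of them is the minimum in (5).

**Lemma 3.** *Let $V$ be rational with $1\le\dim V\le n$.*

**(a)** *For $t\geq 1$,* $\ H_V(t-1,B)^2\le4h_V(t)^2+4^{-\tau}H_V(t,B)^2$.

**(b)** *We have $\Delta(t,B)\ge1$ and $\Delta(t+1,B)\le2^N\Delta(t,B)$. If $\Delta(t,B)\ge2$, then $\Delta(t+1,B)\ge\sqrt3\,\Delta(t,B)$.*

**(c)** *If $B'\subset B$, then*
$$\Delta(t,B')\ll\Delta(t,B),\qquad \frac{H_V(t,B)}{H_V(t,B')}\ll\min\big\{(\rho_B/\rho_{B'})^{dn},\ \Delta(t,B)\big\}.$$

**(d)** *We have $H_V(0,B)\gg1$, $\ H_V(t,B_0)\gg2^t$ and $\Delta(t,B)\ll2^{Nt}$.*

*Proof.* The form $|v|_{t,B}^2$ is the sum of the squares of the coordinate forms $2^{-r_it}v_i$ and the derivative forms $2^t\rho_B^{|\nu|}\partial^\nu f_v(x_B)$. By the Cauchy–Binet formula, a squared covolume is the sum of the squared maximal minors of these forms evaluated on a basis. A minor using $p$ derivative forms, and the coordinate forms with $i\in I$, depends on $t$ only through a factor $2^{\omega t}$, where
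$$\omega=p-\sum_{i\in I}r_i .$$

(a) The minors with $p=0$ make up $h_V(t)^2$ and have $\omega\ge-1$. The others have $|I|\le n-1$, and hence $\omega\ge\tau$.

(b) For the whole space, every minor has $p\ge1$. A minor with $p=1$ equals $\pm1$ if $\nu=0$. It vanishes if $\nu\neq0$, since $v_0$ then does not occur. The minors with $p\ge2$ have $1\le\omega\le N$. Thus
$$\Delta(t,B)^2=1+\sum_{1\le\omega\le N}c_\omega4^{\omega t},$$
with $c_\omega\ge0$ independent of $t$. This gives (b).

(c) By (2), $(\rho_{B'}/\rho_B)^d|v|_{t,B}\ll|v|_{t,B'}\ll|v|_{t,B}$. This gives everything except the bound by $\Delta(t,B)$. For that bound, note that $\Delta/H_V$ is the covolume of the image of $\mathbb Z^N$ in $\mathbb R^N/V$ with the quotient norm. Hence
$$\frac{\Delta(t,B')}{H_V(t,B')}\ll\frac{\Delta(t,B)}{H_V(t,B)},$$
and we use $\Delta(t,B')\ge1$.

(d) The standard covolume of $V\cap\mathbb Z^N$ is at least $1$. We have $|v|_{0,B}\gg|v|$, because $|v_0|\ll|f_v(x_B)|+|v|_0$. By (1), $|v|_{t,B_0}\gg2^t|v|$ and $|v|_{t,B}\ll2^t|v|$. ∎

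## 4. The main argument

For each $t$, $B$ and $k\in\{1,\dots,n\}$, make two choices.

- Let $V_k(t,B)$ be a $k$-dimensional rational subspace minimising $H_V(t,B)$. It exists because $\bigwedge^k\mathbb Z^N$ is discrete.
- Let $w_k(t,B)$ be a nonzero real vector in $V_k(t,B)$ minimising $|w|_t/|w|_{t,B}$.

Put $\eta=\tau/(2N^3)$ and $\gamma=\eta/(2n)$. For $L\ge2$, the set to be deleted from $B$ is
$$F_B(L)=\bigcup_{t:\ \Delta(t,B)\ge L}\ \bigcup_{k=1}^nE\big(w_k(t,B),\,B,\,\Delta(t,B)^{-\gamma}\big). \tag{6}$$

**Proposition.** *Let $R,L\ge2$. Let $B_0\supset B_1\supset\cdots$ be cubes, with $B_s$ of side $R^{-s}$, and let $x$ be their common point. If $x$ lies in no $F_{B_s}(L)$, then $f(x)\in\mathbf{Bad}(r)$.*

*Proof.* Here implied constants may also depend on $R$. Let $K$ be large in terms of these constants and $L$. No implied constant depends on $K$. For $0\le k\le N$, define functions of $(t,B)$ by
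$$M=K\Delta^\eta\ \ (\ge K),\qquad \Theta_k=K^{-kN}M^{k^2}=K^{-k(N-k)}\Delta^{\eta k^2}.$$
The definition and Lemma 3(b),(d) give
$$\Theta_{k-j}\Theta_{k+j}=M^{2j^2}\Theta_k^2, \tag{7}$$
$$\Theta_k(t-1,B)\ge2^{-\tau/2}\,\Theta_k(t,B)\qquad(t\ge1), \tag{8}$$
$$\Theta_k\le M^{1/2}\Theta_k\le K^{-1/2}\Delta^{\eta N^2}\ll K^{-1/2}2^t\qquad(1\le k\le n). \tag{9}$$

We claim that
$$H_V(t,B_s)\ge\Theta_{\dim V}(t,B_s)\quad\text{for all $s,t\ge0$ and all rational $V$}. \tag{10}$$
This holds for $V=0$, and it holds for $V=\mathbb R^N$ because $\Delta\ge\Delta^{\eta N^2}$. Suppose it fails. Take a counterexample $(s,t,V)$ with $s$ least, and then $t$ least. Put $k=\dim V$, so that $1\le k\le n$, and put $h=h_V(t)$. By (9) and $H_V(0,B_s)\gg1$, we have $t\ge1$.

**Step 1: $f_v(x)$ is small for every $v\in V$.** By the minimality of $t$ and (8),
$$H_V(t-1,B_s)\ge\Theta_k(t-1,B_s)>2^{-\tau/2}H_V(t,B_s).$$
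Lemma 3(a) now gives $(2^{-\tau}-4^{-\tau})H_V(t,B_s)^2\le4h^2$. From here on $t$ is fixed, and we omit it from $H,\Delta,M,\Theta$. We have shown that
$$0<h\le H_V(B_s)\ll h. \tag{11}$$
By (1) and the left inequality in (5),
$$2^t|f_v(x)|\ll|v|_{t,B_s}\ll|v|_t\qquad(v\in V). \tag{12}$$
Since $h<\Theta_k(B_s)$, Lemma 3(c) also gives
$$h\ll\Theta_k(B_l)\qquad(0\le l\le s). \tag{13}$$

**Step 2: choice of an earlier cube.** Consider
$$\phi_l=\frac{H_V(B_l)}{h\,M(B_l)^{1/2}}\qquad(0\le l\le s).$$
By (11), $\phi_s\ll K^{-1/2}$. By (13), (9) and $H_V(B_0)\gg2^t$, we have $\phi_0\gg K^{1/2}$. So there is $l<s$ with $\phi_l\ge1>\phi_{l+1}$. Lemma 3(c) gives $\phi_l\ll\phi_{l+1}$. Thus, at the cube $B=B_l$,
$$M^{1/2}h\le H_V\ll M^{1/2}h\ll M^{1/2}\Theta_k . \tag{14}$$
In (14) and in Steps 3 and 4, quantities without an argument are evaluated at this cube $B$.

**Step 3: $V=V_k(t,B)$.** Suppose $W=V_k(t,B)$ differs from $V$. Then $H_W\le H_V$, and $V\cap W$ and $V+W$ have dimensions $k-j$ and $k+j$ for some $j\ge1$. Since $l<s$, (10) holds at $B$. By (7), (4) and (14),
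$$M^2\Theta_k^2\le\Theta_{k-j}\Theta_{k+j}\le H_{V\cap W}H_{V+W}\le H_V^2\ll M\Theta_k^2 .$$
This is impossible, because $M\ge K$.

**Step 4: $x$ was deleted from $B$.** By Lemma 3(c), (14) and (11),
$$\Delta\gg H_V(B)/H_V(B_s)\gg M^{1/2}\ge K^{1/2},$$
so $\Delta\ge L$.

By Step 3, the vector $w=w_k(t,B)$ attains the minimum in (5) for $V$. So (14) gives $|w|_t\le M^{-1/(2n)}|w|_{t,B}$. Since $M$ is large and $|w|_{t,B}^2=|w|_t^2+4^t\|w\|_B^2$, it follows that $|w|_t\ll M^{-1/(2n)}2^t\|w\|_B$. Now (12) yields
$$|f_w(x)|\ll M^{-1/(2n)}\|w\|_B=K^{-1/(2n)}\Delta^{-\gamma}\|w\|_B .$$
As $K$ is large, $x\in E(w,B,\Delta^{-\gamma})\subset F_B(L)$. This contradicts the hypothesis and proves (10).

**Conclusion.** We apply (10) to hyperplanes. Let $u=(q,p_1,\dots,p_n)$ be a primitive integer vector, and let $V=u^\perp$. Then $H_V(t,B_s)\ge K^{-n}$ for all $s$ and $t$. As $s\to\infty$, the norm $|v|_{t,B_s}$ tends to $|Tv|$, where
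$$Tv=(2^tf_v(x),\,2^{-r_1t}v_1,\dots,2^{-r_nt}v_n),\qquad\det T=1 .$$
The cross product of a basis of $V\cap\mathbb Z^N$ is $\pm u$. Hence $T(V\cap\mathbb Z^N)$ has covolume $|(T^{-1})^{\top}u|$, and we obtain
$$4^{-t}q^2+\sum_{i=1}^n4^{r_it}\big(p_i-qf_i(x)\big)^2\ge K^{-2n}\qquad(t\ge0).$$
By scaling, this holds for every nonzero integer vector $u$.

Given $q\ge1$, choose $t$ with $2K^nq\le2^t<4K^nq$. The first term is then at most $K^{-2n}/4$, and $2^{r_it}\le4K^nq^{r_i}$. So $\max_iq^{r_i}|qf_i(x)-p_i|$ is bounded below by a positive number independent of $q$ and $p$. ∎

## 5. Proof of Theorem 1

Suppose $\dim S<m$. Choose $\sigma\in[m-\frac14,m)$ with $\sigma>\dim S$, so that $\mu(S)=0$. Take $R$ and $\delta$ from Lemma 2.

Consider one pair $(f,r)$ and a large $L$. By Lemma 3(b), the values $\Delta(t,B)\ge L$ grow at least geometrically in $t$. Lemma 1 therefore gives, uniformly in $B$,
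$$\mu(F_B(L))\ll\rho_B^\sigma\sum_{t:\ \Delta(t,B)\ge L}\Delta(t,B)^{-\alpha\gamma}\ll L^{-\alpha\gamma}\rho_B^\sigma .$$
Let $F^{(j)}_B$ denote the set (6) for the pair $(f^{(j)},r^{(j)})$. Choose $L_j$ so large that $\mu(F^{(j)}_B(L_j))\le2^{-j-1}\delta\rho_B^\sigma$ for all $B$. Then Lemma 2 applies to the sets
$$A_B=S\cup\bigcup_{j\ge1}F_B^{(j)}(L_j).$$
It gives nested cubes $B_s$ whose common point $x$ lies neither in $S$ nor in any $F^{(j)}_{B_s}(L_j)$. By the Proposition, $f^{(j)}(x)\in\mathbf{Bad}(r^{(j)})$ for every $j$. Thus $x\in S$, a contradiction. ∎

## 6. A by-product: proof of Theorem 2

A *slab of width $\theta$* is the closed $\theta$-neighbourhood of an affine hyperplane. The *hyperplane potential game* has parameters $\beta\in(0,1)$ and $c>0$. Bob plays closed Euclidean balls $D_0\supset D_1\supset\cdots$ with radii $\varrho_{l+1}\ge\beta\varrho_l$. After $D_l$, Alice names at most countably many slabs whose widths satisfy $\sum\theta^c\le(\beta\varrho_l)^c$. She wins if $\varrho_l\not\to0$, or if the common point of the balls lies in the target set or in one of her slabs.

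By [FSU, Theorem C.8], a set is hyperplane absolute winning if and only if Alice has a winning strategy in this game for all $\beta$ and $c$. We describe such a strategy. Implied constants may now depend on $\beta$ and $c$. After seeing $D_0$, Alice fixes a large $L$.

**Cubes.** For $s\ge1$, as soon as Bob's ball $D_l$ has diameter at most $2^{-s}$, Alice fixes a cube $B_s\subset B_{s-1}$ of side $2^{-s}$ containing $D_l\cap B_0$.

For each $s\ge0$, the proof of Lemma 1 covers $F_{B_s}(L)$ by sets $Z$ defined by (3), in the rescaled coordinates of $B_s$. There are $O(1)$ of them for each $t$. Each has a parameter
$$a=\Delta(t,B_s)^{-\gamma4^{-j}}\le L^{-\alpha\gamma},\qquad 1\le j\le d .$$

**Slabs.** Alice treats such a set $Z$ at the first move $l$ with $2\varrho_l\le a^22^{-s}$. By then $B_s$ is known. Since $L$ is large, $l\ge1$, and so $\varrho_l\asymp a^22^{-s}$.

In the rescaled coordinates, any two points $y,z$ of $Z\cap D_l$ are within $a^2$ of each other. Since $f$ is $C^{d+1}$, (1) shows that the function $G$ in (3) has second derivatives $O(1)$. Taylor's formula and (3) give
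$$|\nabla G(y)\cdot(z-y)|\ll a^4,\qquad|\nabla G(y)|\ge a/2 .$$
So, in the original coordinates, $Z\cap D_l$ lies in a slab of width $\theta\ll a^32^{-s}\ll a\varrho_l$. Alice names this slab.

**Legality.** The sets treated at move $l$ have $a^2\asymp2^s\varrho_l$. By the geometric growth in Lemma 3(b), there are $O(1)$ of them for each $s$. All have $a\le L^{-\alpha\gamma}$, so summing a geometric series in $s$ gives
$$\sum\theta^c\ll\varrho_l^c\sum a^c\ll L^{-c\alpha\gamma}\varrho_l^c .$$
For large $L$, every move is therefore legal.

Suppose the balls shrink to a point $x\in B_0$ outside all of Alice's slabs. Then $x$ is the common point of the cubes $B_s$ and lies in no $F_{B_s}(L)$. The Proposition with $R=2$ gives $f(x)\in\mathbf{Bad}(r)$. In every other case Alice wins by definition. ∎
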